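\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dtslong}{\textsc{Minimum Decision Tree Size}\xspace}
\newcommand{\dts}{\textsc{DTS}\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}

\title{A Short Proof that Dimensions Make Decision Trees\\ Hard to Compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A decision tree classifies points of $\mathbb{R}^d$ by repeatedly comparing a coordinate with a threshold.
Kobourov et al.\ proved that finding a smallest tree that fits $n$ labeled examples is W[1]-hard with respect to~$d$, and that the Exponential Time Hypothesis excludes $f(d)\cdot n^{o(d/\log d)}$ running time.
We give a short proof of this theorem.
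The reduction creates three examples for each edge of a graph and nothing else, and its analysis rests on the observation that the cuts of any decision tree yield two vertex covers.
The same proof excludes $f(d)\cdot n^{o(d)}$ running time, which matches the known $n^{O(d)}$-time algorithm.
\end{abstract}

\section{Introduction}

Decision trees are among the oldest models for classifying data.
Each inner node tests one feature against a threshold, and each leaf announces a class.
A tree with few nodes is easy to read, so one would like to find a smallest tree that fits the training data.
The corresponding decision problem is \dtslong~(\dts): given a finite set $E\subseteq\mathbb{R}^d$ of examples, a labeling $\lambda\colon E\to\{\text{blue},\text{red}\}$, and an integer~$s$, decide whether some tree with at most $s$ inner nodes classifies every example correctly.

Optimizing decision trees has long been known to be NP-hard~\cite{HR76}, and \dts is W[2]-hard with respect to~$s$~\cite{OS21}.
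Kobourov et al.~\cite{KLM} investigated the number~$d$ of dimensions.
Among other algorithms, they gave one that handles $n$ examples in $O(n^{2d+1}d)$ time.
Their central hardness theorem~\cite[Theorem~4.1]{KLM} says that \dts is W[1]-hard with respect to~$d$ and, under the Exponential Time Hypothesis (ETH), has no $f(d)\cdot n^{o(d/\log d)}$-time algorithm.
Its proof starts from Marx's lower bound for \textsc{Partitioned Subgraph Isomorphism}~\cite{Marx10}.
It combines two kinds of gadgets with several families of dummy examples that control the order of the cuts, and it analyzes an extremal tree by a case distinction and an exchange argument.

In this paper, we reprove the hardness theorem by a reduction from \clique (Theorem~\ref{thm:main}).
The reduction has no dummy examples and does not force any particular cut.
To bound the size of a tree from below we only look at which cuts occur in it, so neither their order nor the shape of the tree has to be controlled.
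Moreover, $2k$ dimensions suffice to encode a clique of size~$k$, and so the factor $\log d$ disappears from the lower bound.

Several ingredients come from earlier work.
Giannopoulos et al.~\cite{GKWW12} proved hardness of finding empty boxes by placing vertices on antidiagonals in $k$ orthogonal planes and forbidding a pair of vertices with a single point; we use their encoding.
The tree that we build for yes-instances trims each plane from both ends, as does the tree of Kobourov et al.
Reading off a hitting set or a vertex cover from a decision tree is a familiar idea when each element has a dimension of its own~\cite{OS21,KST23}.

The closest later work is by Harviainen, Sommer, and Sorge~\cite[Theorems~5.1 and~5.2]{HSS25}, who build on a reduction for pruning~\cite{HSSS25}.
They exclude $n^{o(d)}$ running time for improving a \emph{given} tree by changing its cuts.
Like us, they encode a multicolored independent set with two features per color class, alternating labels, and examples for the edges.
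They also use separate examples that force a vertex selection, as well as auxiliary features.
Their theorems concern trees of a prescribed shape and thus do not cover \dts as stated; we have not checked whether their constructions can be adapted to it.

What we add is the idea of enclosing each edge example between two examples of the other class.
This makes gadgets for selecting and verifying unnecessary, and it reduces the analysis of arbitrary trees to a count.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$ and $x[j]$ for the $j$th entry of a vector~$x$.
Inequalities between vectors and maxima of vectors are meant entrywise.

Consider a rooted binary tree in which each inner node has a left and a right child and carries a pair $(j,t)$ of a \emph{dimension} $j\in[d]$ and a \emph{threshold} $t\in\mathbb{R}$.
The inner nodes are called \emph{cuts}, and their number is the \emph{size} of the tree.
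An example $x$ starts at the root, and at a cut $(j,t)$ it moves left if $x[j]\le t$ and right otherwise.
The tree is a \emph{decision tree} for $(E,\lambda)$ if no leaf is reached by both a red and a blue example.
In that case, any two examples with different labels are \emph{separated} by some cut, that is, they move to different children of it.

A \emph{vertex cover} of a graph is a vertex set that meets every edge; its complement is an independent set.
The problem \clique asks whether a given graph on $q$ vertices has $k$ pairwise adjacent vertices.
We refer to~\cite{CFK15} for W[1]-hardness and the ETH.
The only results that we take from the literature are two standard facts.
First, \clique is W[1]-hard with respect to~$k$~\cite{DF95}.
Second, under the ETH, \clique has no $f(k)\cdot q^{o(k)}$-time algorithm for any computable function~$f$~\cite{CHKX06}; see also~\cite[Theorem~14.21]{CFK15}.

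\section{Running-time lower bound}

\begin{theorem}\label{thm:main}
Parameterized by the number $d$ of dimensions, \dts is W[1]-hard.
Unless the ETH fails, no algorithm decides \dts on inputs of size $n$ in $f(d)\cdot n^{o(d)}$ time, for any computable function~$f$.
In particular, none does so in $f(d)\cdot n^{o(d/\log d)}$ time.
\end{theorem}

Let $(H,k)$ be an instance of \clique with vertex set~$[q]$, where we may assume $2\le k\le q$.
We first pass to the usual multicolored form.
Let $G$ be the graph on $[k]\times[q]$ in which two distinct vertices $(i,a)$ and $(i',a')$ are adjacent unless $i\ne i'$ and $\{a,a'\}$ is an edge of~$H$.
The independent sets of size $k$ in $G$ are exactly the sets $\{(1,a_1),\dots,(k,a_k)\}$ for which $\{a_1,\dots,a_k\}$ is a clique of size $k$ in~$H$.

\medskip
\emph{Outline.}
We construct an instance $(E,\lambda,s)$ of \dts in which the cuts with even thresholds must cover all edges of~$G$, and so must the cuts with odd thresholds.
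The budget $s$ pays for two vertex covers of size $kq-k$.

\medskip
\emph{Construction.}
Put $d:=2k$ and $s:=2(kq-k)$.
For each vertex $v=(i,a)$ of $G$, define a vector $p_v\in\mathbb{Z}^{d}$ by
\[
  p_v[2i-1]:=2a,\qquad p_v[2i]:=2(q+1-a),\qquad p_v[j]:=0\ \text{ for all other } j.
\]
The set $E$ consists of the following examples for each edge $e=\{u,v\}$ of $G$:
\begin{itemize}
\item a blue example $b_e:=\max(p_u,p_v)$, and
\item two red examples $r_e^+$ and $r_e^-$, obtained by adding $+1$ and $-1$, respectively, to every nonzero entry of~$b_e$.
\end{itemize}
For instance, if $k=2$, $q=3$, and $e=\{(1,1),(1,2)\}$, then $b_e=(4,6,0,0)$, $r_e^+=(5,7,0,0)$, and $r_e^-=(3,5,0,0)$.

All entries of examples lie in $\{0,1,\dots,2q+1\}$.
Each example has a nonzero entry, and any such entry reveals the label: it is even for blue examples and odd for red ones.
In particular, $\lambda$ is well defined.

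\begin{lemma}\label{lem:correct}
The graph $G$ has an independent set of size $k$ if and only if $(E,\lambda)$ has a decision tree of size at most~$s$.
\end{lemma}

\begin{proof}
$\Rightarrow$:
Let $I=\{(1,a_1),\dots,(k,a_k)\}$ be independent and put $c:=\max_{v\in I}p_v$.
For $j=1,\dots,d$ in turn, make the cuts
\[
  (j,\,2q),\quad (j,\,2q-1),\quad \dots,\quad (j,\,c[j]+1),
\]
where the list is empty if $c[j]=2q$.
Arrange all these cuts in one path, each being the left child of the previous one, and let all other children be leaves.
Since $c[2i-1]+c[2i]=2(q+1)$ for each~$i$, the size of this tree is
\[
  \sum_{j=1}^{2k}\bigl(2q-c[j]\bigr)=4kq-2k(q+1)=s.
\]
Every example $x$ that reaches the right child of a cut $(j,t)$ has $x[j]=t+1>0$, so all these examples have the same label.
It remains to consider the left leaf at the end of the path; we show that no blue example reaches it.
If $b_e$ does, then $b_e[j]\le c[j]+1$ for all~$j$, and hence $b_e\le c$ because both vectors have only even entries.
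Thus each endpoint $v=(i,a)$ of $e$ satisfies $p_v\le c$.
In dimension $2i-1$ this says $a\le a_i$, and in dimension $2i$ it says $a\ge a_i$.
So both endpoints of $e$ lie in~$I$, contradicting independence.

\smallskip
$\Leftarrow$:
Take a decision tree with at most $s$ cuts and round its thresholds down to integers, which affects no example.
Say that a vertex $v=(i,a)$ \emph{owns} a cut $(j,t)$ if $p_v[j]$ is nonzero and equals $t$ or $t+1$.
A cut has at most one owner, because $j$ determines $i$, and then the even one of $t$ and $t+1$ determines~$a$.

Let $e$ be an edge of $G$.
Some cut $(j,t)$ separates $b_e$ from $r_e^+$, that is, $b_e[j]\le t<r_e^+[j]$.
Then $b_e[j]\neq0$ and $t=b_e[j]$ is even.
As $b_e[j]=p_v[j]$ for an endpoint $v$ of~$e$, this endpoint owns the cut.
Likewise, a cut $(j,t)$ that separates $r_e^-$ from $b_e$ has $b_e[j]\ne0$ and the odd threshold $t=b_e[j]-1$, and an endpoint of $e$ owns it.

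Hence the owners of the cuts with even thresholds form a vertex cover of~$G$, and so do the owners of the cuts with odd thresholds.
One of these two covers has at most $s/2=kq-k$ vertices.
Its complement is an independent set of size at least~$k$.
\end{proof}

The instance has $O(k^2q^2)$ examples, each with $2k$ entries of $O(\log q)$ bits.
As $k\le q$, both its size $n$ and the time to compute it are $q^{O(1)}$.
By Lemma~\ref{lem:correct} and $d=2k$, we have a parameterized reduction from \clique, so \dts is W[1]-hard with respect to~$d$.
Furthermore, an $f(d)\cdot n^{o(d)}$-time algorithm for \dts would decide \clique in $f(2k)\cdot q^{o(k)}+q^{O(1)}$ time, contradicting the ETH.
This proves Theorem~\ref{thm:main}.

\section{Conclusion}

Three examples per edge suffice to show that, under the ETH, the exponent in the running time for \dts must grow linearly with~$d$.
The algorithm of Kobourov et al.~\cite{KLM} is therefore optimal up to a constant factor in the exponent.
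The proof also shows that Theorem~\ref{thm:main} remains true if each example has at most four nonzero entries, and if the inner nodes of the tree are required to form a path.
It does not determine the best constant: the algorithm considers about $n^{2d}$ boxes, whereas the trees that we construct only shrink a box anchored at the origin.
Can the factor $2$ in this exponent be lowered?

\end{document}
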